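\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{assu}[theo]{Assumption}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dO}{\partial\Omega}

\title{Optimal rates in the strong inviscid limit of compressible flows\\
with Navier boundary conditions and $H^3$ data}
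\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the 3D isentropic compressible Navier-Stokes system with density-dependent viscosities of size $\eps$ and a Navier boundary condition, on the half-space or on a smooth domain with compact boundary. Take an $H^3$ solution of the Euler system on $[0,T]$ whose initial value satisfies the Navier condition. For compatible initial data and small $\eps$, we prove that the strong Navier-Stokes solutions exist on the whole of $[0,T]$ and are uniformly Lipschitz. The velocity converges in $L^p$ at the rate $\eps^{\frac12+\frac1{2p}}$ for all $2\le p\le\infty$, and these rates are optimal. No additional conormal regularity is required.
\end{abstract}

\section{Introduction}

\subsection{The compressible Navier-Stokes system and the vanishing viscosity problem}

Let $\Omega\subset\R^3$ be the half-space or a smooth domain with compact boundary, and let $n$ be its outer normal. The density $\rho$ and velocity $u$ of a barotropic fluid driven by a force $F$ solve
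\begin{equation}\label{NS}
\partial_t\rho+\dv(\rho u)=0,\qquad
\rho(\partial_tu+u\cdot\nabla u)+\nabla P(\rho)=\eps\dv\mathbb S+\rho F,
\end{equation}
where $\mathbb S=\mu(\rho)(\nabla u+\nabla u^T)+\lambda(\rho)(\dv u)I_3$. We assume that $P,\mu,\lambda$ are smooth on $(0,\infty)$, with $P'>0$, $\mu>0$ and $2\mu+\lambda>0$. If $\Omega$ is unbounded, $(\rho,u)$ tends to $(1,0)$ at infinity. On $\dO$ we impose non-penetration and the Navier condition,
\begin{equation}\label{NBC}
u\cdot n=0,\qquad (\mathbb Sn+au)_\tau=0 .
\end{equation}
The index $\tau$ denotes the tangential part. The friction $a(x)$ is a smooth matrix, bounded with all its derivatives, and has no prescribed sign.

For $\eps=0$ we obtain the Euler system, which keeps only the condition $u\cdot n=0$. The lost condition is restored by a boundary layer whose width and amplitude are both $\sqrt\eps$. Thus $u$ is in general unbounded in $H^2$ as $\eps\to0$, and the classical theory gives a lifespan that shrinks with $\eps$.

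For incompressible fluids, D.~Iftimie and F.~Sueur \cite{IS} justified this layer in the energy space, and N.~Masmoudi and F.~Rousset \cite{MR} obtained strong solutions on a uniform time interval by estimating many conormal derivatives. On the half-space, the number of these derivatives was lowered by M.~S.~Ayd{\i}n and I.~Kukavica \cite{AK} and by Ayd{\i}n \cite{Ay}.

For compressible fluids, Y-G.~Wang and M.~Williams \cite{WW} justified a boundary-layer expansion of smooth solutions on the half-plane. Our starting point is the theorem of M.~Paddick \cite{Pa}. On the half-space, with $m\ge7$ conormal derivatives, it gives a short existence time independent of $\eps$, and convergence in $L^2$ and $L^\infty$ without a rate.

The closest result to ours is that of Y.~Wang, Z.~Xin and Y.~Yong \cite{WXY}. They treat bounded domains and constant viscosities, with $m\ge6$ conormal derivatives, again for a short time. For data which are in addition in $H^3$, they prove the rates $\eps^{3/4}$ in $L^2$, $\eps^{1/4}$ in $H^1$ and $\eps^{3/10}$ in $L^\infty$, and they leave open the expected rate $\eps^{1/2}$ in $L^\infty$. Their method has been extended to heat-conducting fluids \cite{Wa} and, recently and still with $m\ge6$, to the Navier-Stokes-Poisson system \cite{LW}.

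In this article we remove the conormal hypothesis, replace the short time by the lifespan of the Euler solution, and prove the rate $\eps^{1/2}$.

\subsection{The functional setting}

Fix $\varphi\in C^\infty(\R^3)$, bounded with all its derivatives and positive in $\Omega$, which equals the signed distance to $\dO$ on the collar $\{|\varphi|<2\ell\}$ for some small $\ell>0$. Put $N=\nabla\varphi$ and $\Pi=I_3-N\otimes N$. In the unknown $U=(\theta,u)$, with $\theta=\log\rho$ and $D=\partial_t+u\cdot\nabla$, system \eqref{NS} reads
\begin{gather}
D\theta+\dv u=0,\qquad Du+c(\theta)\nabla\theta=\eps\cV(\theta,u)+F,\label{NS2}\\
\cV(\theta,u)=\nu(\theta)\nabla\dv u-m(\theta)\curl\curl u+\sigma(\theta)(\nabla\theta,\nabla u).\nonumber
\end{gather}
Here $c=P'(\rho)$, $\nu=(2\mu+\lambda)/\rho$ and $m=\mu/\rho$ are positive, and $\sigma(\theta)$ is bilinear. For a tangent field, $((\nabla u+\nabla u^T)n)_\tau=\curl u\times n-2u\cdot\nabla n$ on $\dO$. Hence \eqref{NBC} becomes
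\begin{equation}\label{BC2}
u\cdot N=0,\qquad N\times(\curl u-B(\theta)u)=0\qquad\text{on }\dO,
\end{equation}
for a smooth matrix $B(\theta)=B(x,\theta)$.

\begin{nota}
We set $\delta=\sqrt\eps$. The norm and scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $L^pH^k$ stands for $L^p$ in time with values in $H^k(\Omega)$. Constants in $\lesssim$ do not depend on $\eps$. We write $X^k=\bigcap_{j\le k}C^j([0,T];H^{k-j}(\Omega))$.
\end{nota}

A \emph{strong solution} of \eqref{NS2}-\eqref{BC2} is a solution with $U\in CH^3$, $u\in L^2H^4$ and $\partial_tu\in CH^1\cap L^2H^2$. A datum in $H^3$ is \emph{compatible} if it satisfies \eqref{BC2} and if the initial value of $\partial_tu$ given by \eqref{NS2} is tangent to $\dO$. Compatibility is necessary for a strong solution to exist.

\subsection{Results and proof strategy}

\begin{assu}\label{data}
Let $T>0$ and $F\in X^3$. Let $\bar U=(\bar\theta,\bar u)\in X^3$ solve \eqref{NS2} with $\eps=0$ and $\bar u\cdot n=0$, and let $\bar U(0)$ satisfy \eqref{BC2}. The viscous data $U_0^\eps$ are compatible, and $W_0=U_0^\eps-\bar U(0)$ satisfies
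\begin{equation}\label{W0}
\|W_0\|_{H^1}\le C_0\eps,\qquad\|W_0\|_{H^2}\le C_0\eps^{1/2},\qquad\|W_0\|_{H^3}\le C_0\eps^{-1/2}.
\end{equation}
\end{assu}

The space $X^3$ is that of the classical theory of the Euler system \cite{BdV,Sc}, and $T$ need not be small. If $\bar U(0)$ is itself compatible, which means that $n\cdot\dv\mathbb S=0$ on $\dO$ initially, we can take $U_0^\eps=\bar U(0)$. This covers a fluid initially at rest, as in \cite{Pa}, and the data of the convergence theorem of \cite{WXY}. Otherwise, suitable $U_0^\eps$ always exist (Lemma \ref{compat}).

\begin{theo}\label{exist}\underline{Uniform existence on the Euler lifespan.}

\noindent Under Assumption \ref{data}, there exist $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, problem \eqref{NS}-\eqref{NBC} with datum $U_0^\eps$ has a unique strong solution $U^\eps$ on $[0,T]$, and
\[
\sup_{[0,T]}\left(\|U^\eps\|_{W^{1,\infty}}+\|\theta^\eps\|_{H^2}+\eps^{1/4}\|u^\eps\|_{H^2}\right)\le C .
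\]
In particular, $e^{-C}\le\rho^\eps\le e^C$.
\end{theo}

\begin{theo}\label{limit}\underline{Inviscid limit with optimal rates.}

\noindent Under the same assumption, for $t\in[0,T]$, $2\le p\le\infty$ and $k\in\{0,1\}$,
\begin{gather}
\|\nabla^k(u^\eps-\bar u)(t)\|_{L^p}\le C\eps^{\frac{1-k}2+\frac1{2p}},\label{rate}\\
\|(\rho^\eps-\bar\rho)(t)\|_{L^2}\le C\eps,\qquad\|(\rho^\eps-\bar\rho)(t)\|_{H^1\cap L^\infty}\le C\eps^{3/4}.\nonumber
\end{gather}
At every time $t$ at which $\bar U(t)$ violates the Navier condition, the reverse of \eqref{rate} also holds for small $\eps$, with another positive constant.
\end{theo}

Such times do occur. For instance, take $\bar\rho=1$ and $\bar u=\chi(t)u_*(x)$, where $\chi$ vanishes near $0$ and $u_*$ is smooth, solenoidal and tangent but violates the Navier condition, and define $F$ by the equation.

The index $3$ is the smallest integer $s$ for which $H^s$ functions are Lipschitz. We do not treat $5/2<s<3$, nor initial values that violate the Navier condition. We also note that the existence theorems of \cite{Pa,WXY} allow fewer than three normal derivatives, in exchange for their conormal hypotheses.

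Both theorems follow from one estimate.

\begin{theo}\label{key}\underline{Uniform bound on the remainder.}

\noindent Under Assumption \ref{data}, there is a corrector $(\vartheta,b)$ such that $b$ and $\vartheta/\delta$ both satisfy, on $[0,T]$,
\begin{equation}\label{b}
\|b\|_{L^\infty}+\delta\|\nabla b\|_{L^\infty}\lesssim\delta,\qquad\|b\|_{H^k}\lesssim\delta^{3/2-k}\quad(0\le k\le3),
\end{equation}
and the following holds for small $\eps$. If $U$ is a strong solution on $[0,T']\subset[0,T]$ with datum $U_0^\eps$, then $W=U-\bar U-(\vartheta,b)$ satisfies, uniformly in $T'$,
\begin{equation}\label{W}
\|W\|_{H^1}\lesssim\delta^2,\qquad\|W\|_{H^2}\lesssim\delta,\qquad\|W\|_{H^3}\lesssim\delta^{-1}.
\end{equation}
\end{theo}

The last two bounds balance exactly in Agmon's inequality, and this is where the Lipschitz bound comes from. To reach them we need two orders of boundary layer, although $\bar U$ is only $H^3$. We use profiles whose slow variable ranges over the whole domain, an idea from \cite{IS}, and we smooth their coefficients at the scale $\delta$. Each order then costs exactly one derivative.

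The remainder is estimated through its curl and its divergence, and then through their material derivatives. As in \cite{MR,Pa,WXY}, we subtract from the vorticity its boundary value. The density gradient solves a strongly damped transport equation, a structure used in \cite{MN,Pa}. The use of material derivatives and of the effective viscous flux follows D.~Hoff \cite{Ho}.

\medskip
\noindent\textbf{\underline{Organisation of the paper.}} Section 2 deduces Theorems \ref{exist} and \ref{limit} from Theorem \ref{key}. Section 3 sets up a calculus of profiles, with which we build the corrector in section 4. We write the equations of $W$ in section 5, estimate its curl and divergence in section 6 and the density in section 7, and conclude in section 8.

\section{Proof of Theorems \ref{exist} and \ref{limit}}

We will use the classical inequalities
\begin{gather}
\|v\|_{L^\infty}+\|\nabla v\|_{L^3}\lesssim\|v\|_{H^1}^{1/2}\|v\|_{H^2}^{1/2},\label{agmon}\\
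\|v\|_{H^k}\lesssim\|\dv v\|_{H^{k-1}}+\|\curl v\|_{H^{k-1}}+\|v\|+\|v\cdot N\|_{H^{k-1/2}(\dO)}\quad(k\ge1).\label{hodge}
\end{gather}
The second also holds with $N\times v$ in place of $v\cdot N$; see \cite[Section 2]{WXY}.

We also use the standard local theory at fixed $\eps$: \emph{a compatible datum generates a unique strong solution, for a time bounded below in terms of $\eps$, $F$ and the $H^3$ norm of the datum.} We recall how it is obtained. Let $L=\nu(\theta_0)\nabla\dv-m(\theta_0)\curl\curl$. By the theory of parabolic systems \cite{So}, the problem
\[
\partial_tu-\eps Lu=f,\qquad u\cdot N=0,\quad N\times(\curl u-h)=0\ \text{ on }\dO,
\]
with $f\in L^2H^2\cap H^1L^2$, $h\in L^2H^3\cap H^{3/2}L^2$ and a compatible datum in $H^3$, is well posed in $L^2H^4\cap H^2L^2$. Take a tangent $v$ in a ball of this space, with the prescribed values of $v(0)$ and $\partial_tv(0)$. Solve the mass equation with velocity $v$ for $\theta\in CH^3$, and then the linear problem with $f=F-v\cdot\nabla v-c\nabla\theta+\eps(\cV(\theta,v)-Lv)$ and $h=B(\theta)v$. We have $\|\theta-\theta_0\|_{H^2}=O(t)$, and the other terms are of lower order. So for short times this map preserves a suitable ball and contracts in $L^2H^2\cap H^1L^2$.

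\begin{proof}[Proof of Theorem \ref{exist}]
By \eqref{b} and \eqref{W}, the $H^3$ norm of the local solution stays below $C\delta^{-3/2}$ as long as the solution exists in $[0,T]$. It therefore extends to $[0,T]$. By \eqref{agmon}, $\|W\|_{L^\infty}\lesssim\delta^{3/2}$ and $\|\nabla W\|_{L^\infty}\lesssim1$. With \eqref{b}, this gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
The same inequalities give the bounds on the density, and \eqref{rate} for $p=2$ and $p=\infty$. The other values of $p$ follow by interpolation.

Now suppose that $g=N\times(\curl\bar u-B(\bar\theta)\bar u)$ does not vanish identically on $\dO$ at time $t$, and let $v=(u^\eps-\bar u)(t)$. On $\dO$, we have $N\times\curl v=-g+O(\delta)$ by \eqref{BC2}, and $N\times\curl v=-\Pi\partial_Nv+O(\delta)$ because $v$ is tangent. Hence $\|\partial_Nv\|_{L^2(\Gamma)}\gtrsim1$ on some fixed bounded $\Gamma\subset\dO$. On each normal segment issued from $\Gamma$ we apply
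\[
|\psi'(0)|\lesssim l^{k-3/2}\|\psi^{(k)}\|_{L^2(0,l)}+l^{1/2}\|\psi''\|_{L^2(0,l)},\qquad k=0,1,
\]
with $l$ a small fixed multiple of $\delta$. Since $\|v\|_{H^2}\lesssim\delta^{-1/2}$, the last term can be absorbed. So the $L^2$ norm of $\nabla^kv$ on a set of measure $O(\delta)$ is $\gtrsim\delta^{3/2-k}$. H\"older's inequality gives $\|\nabla^kv\|_{L^p}\gtrsim\delta^{1-k+1/p}$.
\end{proof}

\begin{lemma}\label{compat}
For every $\bar U$ as in Assumption \ref{data}, there are compatible data satisfying \eqref{W0}.
\end{lemma}
\begin{proof}
By the trace theorem, there is $v\in H^3$ with $v=\partial_Nv=0$ and $\nu(\bar\theta(0))N\cdot\partial_N^2v=-N\cdot\cV(\bar U(0))$ on $\dO$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. Then $\bar U(0)+(0,\chi(\varphi/\eps)v)$ is compatible. We have $\|\nabla^kv\|_{L^2(\varphi\le C\eps)}\lesssim\eps^{5/2-k}$ for $k=2$ by the trace theorem, and then for $k=1,0$ by Poincar\'e's inequality. Hence $\|\chi(\varphi/\eps)v\|_{H^k}\lesssim\eps^{5/2-k}$ for $k\le3$.
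\end{proof}

\section{Preliminary properties of boundary-layer profiles}

\subsection{Classes of profiles}

For $f\in X^j$, let $\tilde f$ be obtained by extending $f$ to $\R^3$ with a fixed Sobolev extension operator and then smoothly cutting off the frequencies above $1/\delta$. Then
\begin{equation}\label{moll}
\|\partial_t^i\tilde f\|_{H^k}\lesssim\delta^{-(i+k-j)_+}\quad(i\le j),\qquad
\|\partial_t^i(f-\tilde f)\|_{H^k(\Omega)}\lesssim\delta^{j-i-k}\quad(i+k\le j).
\end{equation}
We write $\tilde\theta,\tilde u,\tilde\alpha$ for the regularisations of $\bar\theta$, $\bar u$ and $\alpha=\bar u\cdot N/\varphi$; note that $\alpha\in X^2$ by Hardy's inequality. The symbols $\tilde c,\tilde\nu,\tilde m,\tilde B$ denote $c,\nu,m,B$ evaluated at $\tilde\theta$. We set
\[
\bar D=\partial_t+\bar u\cdot\nabla_x,\qquad\tilde D=\partial_t+\tilde u\cdot\nabla_x,\qquad\bD=\bar D+\alpha Z\partial_Z .
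\]
Since $|\tilde u\cdot N|\le C_1(|\varphi|+\delta)$, the set $\mathcal O=\{|\varphi|\le\ell e^{2C_1(t-T)}\}$ is forward invariant under the flow of $\tilde u$ when $\delta$ is small. On $\mathcal O$ we have $|N|=1$.

A \emph{profile} is a $\delta$-dependent function $f(t,x,Z)$, $Z\ge0$, which is the sum of a \emph{slow} part $f_\infty(t,x)$ and of a \emph{layer}, supported in $\mathcal O$ and decaying in $Z$. We put $f^\delta(t,x)=f(t,x,\varphi(x)/\delta)$, so that
\[
\nabla f^\delta=(\nabla_xf+\delta^{-1}N\partial_Zf)^\delta,\qquad\bar Df^\delta=(\bD f)^\delta .
\]
For a layer we also put $If=\int_Z^\infty f$.

Let $|f|_{s,q}=|f_\infty|+\|\langle Z\rangle^q(f-f_\infty)\|_{H^s(\R_+)}$. For $j\in\mathbb Z$, we write $f\in\cH^{j,s}$ if
\begin{equation}\label{class}
\|f\|_{H^k(\R^3;\,|\cdot|_{s,q})}\le C_{k,q}\,\delta^{-(k-j)_+}\qquad\text{for all }k,q\ge0 .
\end{equation}
Thus $j$ derivatives in $x$ are bounded, and each further one costs $\delta^{-1}$. We write $f\in L^p\cH^{j,s}$ if \eqref{class} holds in $L^p(0,T)$; for $p=\infty$, this includes continuity in time. Our classes of coefficients, of sources and of solutions are
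\begin{align*}
\cC^j&=\{f\in L^\infty\cH^{j,1}:\ \partial_tf\in L^\infty\cH^{j-1,1}\},\\
\cB^j&=\{f\in L^2\cH^{j,1}\cap L^\infty\cH^{j-1,1}:\ \partial_tf\in L^2\cH^{j-1,0}\},\\
\cP^j&=\{f\in L^\infty\cH^{j,2}:\ f,\ \partial_Zf,\ \partial_Z^2f,\ \tilde Df\in\cB^j\}.
\end{align*}
In particular, every $f\in\cP^2$ satisfies
\begin{equation}\label{P2}
f\in L^\infty\cH^{2,2}\cap L^\infty\cH^{1,3}\cap L^2\cH^{2,3},\qquad\partial_tf\in L^\infty\cH^{1,1}\cap L^2\cH^{1,2}.
\end{equation}

Expressions that contain $\bar U$ itself have limited smoothness. We add a star to a class when we require only the bounds on $x\in\Omega$ that involve at most two derivatives in $(t,x)$. Finally, we set
\[
\cG^j=\{f\in\cC^j_*\cap L^\infty\cH_*^{j,2}:\ \bD f\in\cB_*^j\}.
\]
Then $X^2\subset\cC^2_*$ and $X^3\subset\cG^2$, and \eqref{moll} gives
\begin{equation}\label{err}
\tilde U,\nabla\tilde U,\tilde\alpha\in\cC^2,\qquad
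\nabla(\bar U-\tilde U),\ \alpha-\tilde\alpha\in\delta^2\cC^0_*,\qquad
\bar U-\tilde U\in\delta^3\cC^0_*\cap\delta^2\cG^0 .
\end{equation}
Smooth functions of $x$ that are bounded with all their derivatives multiply every class, and we count them among the coefficients of index $2$.

\begin{lemma}\label{rules}
Let $0\le i,j\le2$.

(a) Multiplication by $\delta$ raises the index $j$ of a class by one. On the classes $\cC^j,\cB^j,\cP^j$, the operator $\nabla_x$ lowers it by one and $I$ preserves it. Moreover, $\cP^j\subset\cC^j\subset\cB^j$ and $\cP^j\subset\cG^j$.

(b) We have $\cC^i\cC^j\subset\cC^{i+j-2}$ and $\cC^i\cB^j\subset\cB^{i+j-2}$, with or without stars, and $\cG^i\cG^j\subset\cG^{i+j-2}$. The classes $\cC^2$, $\cC^2_*$ and $\cG^2$ are stable under composition with smooth functions.

(c) If $\kappa\in\cC^2$ is slow and $\tilde D\kappa\in\cC^1$, then $\kappa\cP^2\subset\cP^1$.
\end{lemma}
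\begin{proof}
For $j\ge0$, \eqref{class} says that all the $(\delta\nabla_x)^lf$ are bounded in $H^j$, while $\cH^{j,s}=\delta^j\cH^{0,s}$ for $j\le0$. This gives the action of $\delta$, $\nabla_x$ and $I$ on $\cH^{j,s}$. It also reduces (b), through Leibniz's formula, to the products $H^2\cdot H^k\subset H^k$ ($k\le2$) and $H^1\cdot H^1\subset L^2$ in $x$, and $H^{\max(s,1)}\cdot H^s\subset H^s$ in $Z$. The statements about $\cP^j$ then follow from (b), \eqref{err} and the identities
\begin{gather*}
\partial_tf=\tilde Df-\tilde u\cdot\nabla_xf,\qquad\tilde D\partial_if=\partial_i\tilde Df-\partial_i\tilde u\cdot\nabla_xf,\\
\bD f=\tilde Df+(\bar u-\tilde u)\cdot\nabla_xf+\alpha Z\partial_Zf,\qquad\tilde D(\kappa f)=\kappa\tilde Df+f\tilde D\kappa.\qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{eval}\underline{Evaluation on $Z=\varphi/\delta$.}

\noindent If $f\in\cH^{0,s}$, then $\|f^\delta\|_{H^s}\lesssim\delta^{-s}$. If $f\in\cH^{1,s}$ is a layer, then $\|f^\delta\|_{H^s}\lesssim\delta^{1/2-s}$. These two bounds use \eqref{class} only on $\Omega$ and for $k\le\max(s,1)$. Moreover, $f^\delta$ is bounded in $L^3$ if $f\in\cH^{1,1}$, and in $L^\infty$ if $f\in\cH^{2,1}$.
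\end{lemma}
\begin{proof}
In normal coordinates $(y,z)$, a layer satisfies $\int|f(y,z,z/\delta)|^2dz\le\delta\int\sup_z|f(y,z,Z)|^2dZ$. Hence
\[
\|f^\delta\|^2\lesssim\delta\,\|f\|_{L^2_xL^2_Z}\|f\|_{H^1_xL^2_Z}.
\]
A derivative of $f^\delta$ of order at most $s$ is a combination of terms $\delta^{-i}(\nabla_x^l\partial_Z^if)^\delta$ with $i+l\le s$. We use the above inequality if $i=s$, and the embedding $H^1_Z\subset L^\infty_Z$ if $i<s$. The last claim follows from this embedding and Sobolev's inequality in $x$.
\end{proof}

\subsection{The layer equation}

The linearised layer operator is
\[
\cK V=\tilde DV+\tilde\alpha Z\partial_ZV-\tilde m\partial_Z^2V+V\cdot\nabla\tilde u .
\]
It maps $\cP^j$ to $\cB^j$. If $V\cdot N=0$, then
\begin{equation}\label{beta}
N\cdot\cK V=N\cdot(V\cdot\nabla\tilde u)-V\cdot(\tilde u\cdot\nabla N)=:\beta\cdot V,
\end{equation}
where $\beta\in\cC^2$ is slow and $\tilde D\beta\in\cC^1$.

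\begin{propo}\label{layer}
Let $j\in\{1,2\}$, and let $S\in\cB^j$ and $G\in\cP^j$ be layers with $G|_{t=0}=0$. Then there is a layer $V\in\cP^j$ such that
\[
V\cdot N=0,\qquad\Pi(\cK V+S)=0,\qquad\partial_ZV|_{Z=0}=\Pi G|_{Z=0},\qquad V|_{t=0}=0 .
\]
\end{propo}
\begin{proof}
Let $AY=(\tilde u\cdot\nabla\Pi)Y+(\Pi Y)\cdot\nabla\tilde u$ and $\mathcal T=\tilde D+\tilde\alpha Z\partial_Z-\tilde m\partial_Z^2+A$, so that $\Pi\cK\Pi=\Pi\mathcal T$ on $\mathcal O$. We take $V=\Pi(Y-IG)$, where
\[
\mathcal TY=S':=\cK\Pi IG-S\in\cB^j,\qquad\partial_ZY|_{Z=0}=0,\qquad Y|_{t=0}=0 .
\]
We extend $S'$ evenly to $Z\in\R$, which preserves $H^1_Z$. Along each characteristic of $\tilde u$ we then have a heat equation on the line. Its solution is even and is supported in $\mathcal O$. We claim that, on the line, for $0\le i\le2$ and $s\in\{0,1\}$,
\begin{equation}\label{maxreg}
Y(0)\in\cH^{i,s+1},\ \ \mathcal TY\in L^2\cH^{i,s}\quad\Longrightarrow\quad Y\in L^\infty\cH^{i,s+1}\cap L^2\cH^{i,s+2}.
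\end{equation}

We argue by induction on the number $k$ of $x$-derivatives, for all weights $q$ at once. The case $k=0$ is the energy estimate for $\partial_Z^lY$, $l\le s+1$, with weight $\langle Z\rangle^{2q}$. The term $Z\partial_Z$ is integrated by parts, and we only use that $\dv\tilde u$, $\tilde\alpha$, $A$, $\tilde m$ and $1/\tilde m$ are bounded.

For $k\ge1$ we apply this estimate to $\delta^{(k-i)_+}\nabla_x^kY$. Let $[v]_k=\sum_{l\le k}\delta^{(l-i)_+}\|\nabla^l_xv\|_{L^2_x}$. Since $\nabla\tilde u\in\cC^2$, the commutator with $\tilde u\cdot\nabla_x$ is bounded by $[Y]_k$, and Gronwall's lemma deals with it. The other commutators have the form $[\nabla_x^k,\kappa]v$, with $\kappa\in\cC^2$ slow and $v\in\{Y,Z\partial_ZY,\partial_Z^2Y\}$. They satisfy
\[
\delta^{(k-i)_+}\|[\nabla_x^k,\kappa]v\|_{L^2_x}\lesssim
\begin{cases}\|v\|_{H_x^{k-1/4}}&\text{if }k\le i,\\ [v]_{k-1}&\text{if }k>i.\end{cases}
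\]
The first bound is Sobolev's inequality, and the second holds because $\delta\nabla\kappa\in\cC^2$. The second case is covered by the induction hypothesis. In the first, we interpolate:
\[
\|Y\|_{H^{k-1/4}(|\cdot|_{s+2,q+1})}\lesssim\|Y\|_{H^k(|\cdot|_{s+2,q})}^{3/4}\|Y\|_{H^{k-1}(|\cdot|_{s+2,q+4})}^{1/4}.
\]
The first factor is absorbed by Young's inequality and the second is known. This proves \eqref{maxreg}.

We use \eqref{maxreg} for $Y$ with $(i,s)=(j,1)$. Next, $\partial_tY(0)=S'(0)\in\cH^{j-1,1}$ and
\[
\mathcal T\partial_tY=\partial_tS'-\left(\partial_t\tilde u\cdot\nabla_x+\partial_t\tilde\alpha\,Z\partial_Z-\partial_t\tilde m\,\partial_Z^2+\partial_tA\right)Y\in L^2\cH^{j-1,0},
\]
so \eqref{maxreg} applies to $\partial_tY$ with $(i,s)=(j-1,0)$. The equation then gives $\partial_Z^2Y\in L^\infty\cH^{j-1,1}$, and finally $\tilde DY\in\cB^j$. Thus $Y\in\cP^j$.
\end{proof}

\section{Proof of Theorem \ref{key}, part I\\ The approximate solution}

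\begin{nota}
From now on, $\gamma$ is a non-negative function of time whose $L^2$ norm is bounded independently of $\eps$. Like a constant, it may change from line to line.
\end{nota}

For $U^a=(\theta^a,u^a)=\bar U+(\vartheta,b)$, we define the residuals
\begin{align*}
R_0&=(\partial_t+u^a\cdot\nabla)\theta^a+\dv u^a,\\
R&=(\partial_t+u^a\cdot\nabla)u^a+c(\theta^a)\nabla\theta^a-\eps\cV(\theta^a,u^a)-F .
\end{align*}

\begin{propo}\label{approx}
There exist $(\vartheta,b)\in CH^3\cap C^1H^1$, vanishing at $t=0$, and a field $h^a$, such that $b\cdot N=0$ and $N\times(\curl u^a-B(\theta^a)u^a-h^a)=0$ on $\dO$, and the following hold.

(a) Both $b$ and $\vartheta/\delta$ satisfy \eqref{b} and
\[
\|\bar Db\|_{H^1}\lesssim\delta^{1/2},\qquad\delta^{1/2}\|\bar Db\|_{H^2}+\|\partial_t\bar Db\|\le\gamma .
\]

(b) $\|\dv b\|_{H^k}\lesssim\delta^{3/2-k}$ for $k\le2$, and $\|\bar D\dv b\|_{H^1}\le\gamma$. For every tangent field $v$, we have $\|v\cdot\nabla\curl u^a\|\le\gamma\|v\|_{H^1}$.

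(c) $\|R\|+\delta\|R\|_{H^1}\lesssim\delta^2$ and $\|\bar DR\|+\|\curl R\|\le\gamma\delta^2$.

(d) $\|(R_0,h^a)\|_{H^k}\lesssim\delta^{2-k}$ for $k\le2$, and $\|\bar D(R_0,h^a)\|_{H^k}\le\gamma\delta^{2-k}$ for $k\le1$. Moreover, $\|\bar Dh^a\|\lesssim\delta$ and $\|\partial_t\bar Dh^a\|\le\gamma\delta$.
\end{propo}

We take
\[
b=\bb^\delta,\qquad\bb=\delta V_1+\delta^2(V_2+V_3N),\qquad\vartheta=\delta^2Q^\delta,
\]
where $V_1,V_2$ are layers orthogonal to $N$ and $V_3,Q$ are scalar profiles.

\subsection{Construction of the profiles}

\emph{The boundary defect.} Let $g=N\times(\curl\bar u-B(\bar\theta)\bar u)\in X^2$. The Euler vorticity $\bar\omega=\curl\bar u$ solves $\bar D\bar\omega=\bar\omega\cdot\nabla\bar u-\bar\omega\dv\bar u+\curl F$. Hence $g_1=\bar Dg$ is also in $X^2$: the material derivative costs nothing here. Let $\chi_1(x)$ be a smooth cut-off, equal to $1$ near $\dO$ and supported in the initial slice of $\mathcal O$. We define $\hat g$ on $\R^3$ and $e$ on $\Omega$ by
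\[
\tilde D\hat g=\chi_1\tilde g_1,\qquad
\bar De=\chi_1(g_1-\tilde g_1)-(\bar u-\tilde u)\cdot\nabla\hat g,\qquad\hat g(0)=e(0)=0 .
\]
Transport estimates give $\hat g,\tilde D\hat g\in\cC^2$. By \eqref{moll} and Lemma \ref{rules}, $\bar De\in\delta^2\cC^0_*$. Transport estimates in $H^k(\Omega)$, $k\le2$, then give $e\in\delta^2\cG^0$. Near the boundary, $\bar D(g-\hat g-e)=0$. Since $\bar u$ is tangent and $g(0)=0$ on $\dO$, we obtain
\begin{equation}\label{defect}
g=\hat g+e\qquad\text{on }[0,T]\times\dO .
\end{equation}

\emph{First order.} Let $V_1\in\cP^2$ be given by Proposition \ref{layer} with $S=0$ and $G=\hat g\exp(-Z)$. Set
\[
V_3=-\int_0^Z(\dv_xV_1+V_1\cdot\nabla\tilde\theta),\qquad Q=\tilde c^{-1}\beta\cdot IV_1 .
\]
By Lemma \ref{rules}, $V_3$ and $Q$ are in $\cP^1$. In addition, $Q$ and $\partial_ZQ$ are in $\cC^2$ and satisfy \eqref{P2}. By \eqref{beta},
\begin{equation}\label{order1}
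\cK V_1+\tilde c\,\partial_ZQ\,N=0 .
\end{equation}

\emph{Second order.} For the moment, let $V_2\in\cP^1$ be any layer orthogonal to $N$, so that $\bb\in\delta\cP^2$. As $\cV$ is linear in the velocity,
\[
R+\eps\cV(\theta^a,\bar u)=\bar Db+b\cdot\nabla\bar u+b\cdot\nabla b+c(\theta^a)\nabla\theta^a-c(\bar\theta)\nabla\bar\theta-\eps\cV(\theta^a,b).
\]
The right-hand side is the evaluation of a sum of profiles of $\delta\cB^2$, multiplied by coefficients built from $\bar u$, $\nabla\bar U$, $\alpha$ and smooth functions of $(\bar\theta,\theta^a)$. We replace $\bar U$, $\alpha$ and $\theta^a$ in these coefficients by $\tilde U$, $\tilde\alpha$ and $\tilde\theta$. By \eqref{err}, the error lies in $\delta^2\cC^0_*\cdot\delta\cB^2\subset\delta^3\cB^0_*$. Writing $\equiv$ for equality of profiles modulo $\delta^3\cB^0_*$, and using Lemma \ref{rules}, we find
\begin{align*}
\bar Db+b\cdot\nabla\bar u&\equiv\cK\bb+\tilde m\partial_Z^2\bb,\\
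b\cdot\nabla b&\equiv\delta^2(V_1\cdot\nabla_xV_1+V_3\partial_ZV_1),\\
c(\theta^a)\nabla\theta^a-c(\bar\theta)\nabla\bar\theta&\equiv\delta\tilde c\,\partial_ZQ\,N+\delta^2\nabla_x(\tilde cQ),\\
\eps\cV(\theta^a,b)&\equiv\tilde m\partial_Z^2\bb+\delta^2\left((\tilde\nu-\tilde m)\partial_Z^2V_3\,N+\mathcal L\partial_ZV_1\right).
\end{align*}
Here $\mathcal L$ is a first-order operator in $x$ with slow coefficients in $\cC^2$, which collects the terms with exactly one $Z$-derivative. Typical discarded terms are $\delta^3\nabla_x^2V_1$, $\delta^3\nabla_x\partial_ZV_2$, $\delta^3V_2\cdot\nabla_xV_1$ and $\delta^4\nabla_x^2V_2$. By \eqref{order1},
\[
R+\eps\cV(\theta^a,\bar u)\equiv\delta^2(\cK V_2+S_2),
\]
where
\[
S_2=\cK(V_3N)+V_1\cdot\nabla_xV_1+V_3\partial_ZV_1+\nabla_x(\tilde cQ)-(\tilde\nu-\tilde m)\partial_Z^2V_3\,N-\mathcal L\partial_ZV_1
\]
is in $\cB^1$ and does not depend on $V_2$. We now choose $V_2\in\cP^1$ by Proposition \ref{layer}, with $S$ the layer part of $S_2$ and $G=N\times(\curl_xV_1-\tilde BV_1)$. Then
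\begin{equation}\label{R}
R=-\eps\cV(\theta^a,\bar u)+\delta^2R_1+\delta^2R_2^\delta N+\delta^3R_3^\delta,
\end{equation}
with $R_1\in\cB^1$ slow, $R_2\in\cB^1$ scalar and $R_3\in\cB^0_*$.

\subsection{Proof of Proposition \ref{approx}}

All four profiles vanish at $t=0$, and $b\cdot N=0$ on $\dO$ because $V_3|_{Z=0}=0$.

(a) Both $f=\bb/\delta$ and $f=Q$ satisfy \eqref{P2} and lie in $\cG^1$. In particular, $\bD f\in L^\infty\cH_*^{1,1}\cap L^2\cH_*^{1,2}\cap\cB^1_*$. We apply Lemma \ref{eval}. The slow part of $\bb$ does not gain the factor $\delta^{1/2}$, but it lies in $\delta^2\cP^1$, which is sufficient.

(b) The first two bounds follow in the same way from
\[
\dv b=\left(-\delta V_1\cdot\nabla\tilde\theta+\delta^2\dv_x(V_2+V_3N)\right)^\delta .
\]
For the third, the most singular term of $v\cdot\nabla\partial_ib$ is
\[
\delta^{-2}(v\cdot N)N_i(\partial_Z^2\bb)^\delta=\frac{v\cdot N}{\varphi}\,N_i\,(Z\partial_Z^2\bb/\delta)^\delta .
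\]
We have $Z\partial_Z^2\bb/\delta\in L^2\cH^{2,1}$, and $\|v\cdot N/\varphi\|\lesssim\|v\|_{H^1}$ by Hardy's inequality. In the other terms, $v\in L^6$ multiplies either $\nabla^2\bar u$ or a profile of $L^2\cH^{1,1}$, and these are bounded in $L^3$ by $\gamma$.

(c) We use \eqref{R}. By (a), $\theta^a$ is bounded in $W^{1,\infty}\cap H^2$ and $\partial_t\theta^a$ in $H^1$, so $\cV(\theta^a,\bar u)$ is bounded in $X^1$. For $\delta^2R_1$ and $\delta^3R_3^\delta$, Lemma \ref{eval} gives the first bound of (c), and bounds all first derivatives in $(t,x)$ by $\gamma\delta^2$. The remaining term is treated by the same lemma, after noting that the fast derivative does not appear in $\bar DR_2^\delta=(\bD R_2)^\delta$ with a singular factor, and that $\curl(R_2^\delta N)=(\nabla_xR_2)^\delta\times N$.

(d) We have $R_0=\delta^2(\dv_x(V_2+V_3N)+\psi)^\delta$, where the first profile is in $\cP^0\subset\cG^0$ and
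\[
\psi=\delta^{-1}V_1\cdot\nabla(\bar\theta-\tilde\theta)+(V_2+V_3N)\cdot\nabla\bar\theta+\bD Q+\bb\cdot\nabla_xQ+\delta V_3\partial_ZQ .
\]
Each term of $\psi$ is in $L^\infty\cH^{1,2}_*$, and its time derivative satisfies the bounds of $L^2\cH^{0,1}$ for $k\le1$. For $\bD Q$, this follows from $\tilde DQ=\tilde c^{-1}\beta\cdot I\tilde DV_1+\tilde D(\tilde c^{-1}\beta)\cdot IV_1$, because $I$ gains one derivative in $Z$. So $\bD\psi$ satisfies the same bounds as $\partial_t\psi$, and Lemma \ref{eval} gives the estimates on $R_0$.

On $\dO$, where $Z=0$, we have
\[
N\times\curl b=-\partial_ZV_1+\delta(N\times\curl_xV_1-\partial_ZV_2)+\delta^2N\times\curl_xV_2 .
\]
By \eqref{defect} and the boundary conditions for $V_1$ and $V_2$, we can take for $h^a$ the evaluation of
\[
-N\times e+\delta^2\curl_xV_2-(B(\theta^a)-B(\bar\theta))\bar u-\delta(B(\theta^a)-\tilde B)V_1-\delta^2B(\theta^a)V_2 .
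\]
By \eqref{err} and Lemma \ref{rules}, every term is in $\delta^2\cG^0$. Lemma \ref{eval} gives all the estimates on $h^a$. \qed

\section{Proof of Theorem \ref{key}, part II\\ The equations of the remainder}

Let $W=(r,w)=U-U^a$, $d=\dv w$ and $\zeta=\curl w$. The coefficients $c,\nu,m$ are now evaluated at $\theta$, and $D$ follows the exact velocity $u$. We have
\begin{equation}\label{rem}
Dr+d=f_0,\qquad Dw+c\nabla r-\eps\nu\nabla d+\eps m\curl\zeta=f,
\end{equation}
with $w\cdot N=0$ and $N\times(\zeta-h)=0$ on $\dO$, where
\begin{align*}
f_0&=-w\cdot\nabla\theta^a-R_0,\qquad\qquad h=B(\theta)u-B(\theta^a)u^a-h^a,\\
f&=-w\cdot\nabla u^a-(c-c(\theta^a))\nabla\theta^a+\eps\left(\cV(\theta,u^a)-\cV(\theta^a,u^a)\right)+\eps\sigma(\theta)(\nabla\theta,\nabla w)-R .
\end{align*}
We set $\eta=\zeta-h$, $\xi=\curl\eta$ and
\[
E=\delta^2+\|W\|_{H^1}+\|DW\|+\delta\|W\|_{H^2}+\delta\|DW\|_{H^1}.
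\]

\begin{assu}\label{boot}
In sections 5 to 7 we work on an interval $[0,T']$ on which, for some $M\ge1$,
\[
E+\delta^3\|W\|_{H^3}\le M\delta^2,\qquad\|(D\nabla d,D\xi)\|_{L^2L^2}\le M,\qquad\|W\|_{L^2H^3}\le\delta^{-7/8}.
\]
We take $\delta$ small in terms of $M$. The constants in $\lesssim$ and the bound on $\|\gamma\|_{L^2}$ depend neither on $M$ nor on $T'$. Constants that may depend on $M$ are written $C_M$.
\end{assu}

Let $\Lambda=1+\|W\|_{H^2}^{1/2}\|W\|_{H^3}^{1/2}$. Then $\Lambda\le1+M$ and $\int_0^{T'}(\Lambda-1)^2\lesssim M\delta^{1/8}$. Hence \emph{every fixed power of $\Lambda$ is an admissible $\gamma$}. This is what keeps $M$ out of the Gronwall estimates. By \eqref{agmon},
\begin{equation}\label{basic}
\|W\|_{L^\infty}\lesssim\delta^{-1/2}E\le\delta,\qquad\|\nabla U\|_{L^\infty}+\|\nabla^2W\|_{L^3}\lesssim\Lambda,\qquad\|D\nabla W\|\lesssim E/\delta .
\end{equation}
In particular, $c,\nu,m$ are bounded above and below, and $\|\theta\|_{H^2}\lesssim1$.

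We write $D=\bar D+v\cdot\nabla$ with $v=b+w$. This field satisfies $\|v\|_{L^\infty}\lesssim\delta$, $\|\nabla v\|_{L^\infty}\lesssim\Lambda$ and $\|v\|_{H^1}+\|Dv\|_{H^1}\lesssim\delta^{1/2}$. Proposition \ref{approx} and \eqref{agmon} then give
\begin{equation}\label{Ua}
\begin{gathered}
\|\nabla^2\theta^a\|_{L^3}+\delta\|\nabla^2u^a\|_{L^3}+\|DU^a\|_{H^1}+\|D\theta^a\|_{L^\infty}\lesssim1,\\
\|D\nabla U^a\|_{L^3}+\delta^{1/2}\|D\nabla U^a\|_{H^1}+\|D^2U^a\|\le\gamma,\qquad\|D\nabla\theta\|_{L^3}\lesssim\Lambda .
\end{gathered}
\end{equation}
Here we used $D\theta^a=R_0-\dv u^a+w\cdot\nabla\theta^a$ and $D\nabla\theta=-\nabla\dv u-\nabla u^T\nabla\theta$, with the convention $(\nabla u^Ty)_i=\partial_iu_j\,y_j$. In the same way, the bounds on $\bar DR$, $\bar DR_0$ and $\bar Dh^a$ remain true with $D$ in place of $\bar D$. Finally,
\[
\|D^2h^a\|\le\|D\bar Dh^a\|+\|Dv\|_{L^6}\|\nabla h^a\|_{L^3}+\|v\|_{L^\infty}\|D\nabla h^a\|\le\gamma\delta .
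\]

\begin{lemma}\label{sources}
The source terms satisfy
\begin{gather*}
\|f\|+\delta\|f\|_{H^1}+\|f_0+R_0\|_{H^1}\lesssim\delta^2+\|W\|_{H^1},\qquad\|h\|\lesssim\delta^2+\|W\|,\\
\|(f_0,h)\|_{H^1}+\delta\|(f_0,h)\|_{H^2}+\|Dh\|\lesssim\delta,\\
\|Df\|+\|\curl f\|+\|Dh\|+\delta\|(Df_0,Dh)\|_{H^1}+\delta\|D^2h\|\le\gamma E .
\end{gather*}
\end{lemma}
\begin{proof}
The field $f+R$ is a sum of terms of the types
\[
\Phi W\nabla U^a,\qquad\eps\Phi r\nabla^2u^a,\qquad\eps\Phi\nabla W\nabla U',\qquad\eps\Phi r\nabla\theta^a\nabla u^a .
\]
Here $U'\in\{U,U^a\}$ and $\Phi$ is a smooth function of $(\theta,\theta^a)$, so $|\nabla\Phi|+|D\Phi|\lesssim\Lambda$. We use \eqref{basic}, \eqref{Ua} and $L^6\cdot L^3\subset L^2$.

A term of the first type has $L^2$ norm $\lesssim\|W\|$ and $H^1$ norm $\lesssim\delta^{-1}\|W\|_{H^1}$, and its material derivative is bounded by $C\|DW\|+\gamma\|W\|_{H^1}$. Its curl is bounded by $\gamma\|W\|_{H^1}$. For $w\cdot\nabla u^a$ this follows from Proposition \ref{approx}(b), and for $\Phi r\nabla\theta^a$ from $\|\nabla^2\theta^a\|_{L^3}\lesssim1$.

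The other three types have $L^2$ norm $\lesssim\delta\|W\|_{H^1}$. Their $H^1$ norm is
\[
\lesssim\eps\left(\|r\|_{L^\infty}\|u^a\|_{H^3}+\delta^{-1}\|W\|_{H^2}+\delta^{-1}\Lambda\|W\|_{H^1}\right)\lesssim E\le\delta,
\]
and the $L^2$ norm of their material derivative is
\[
\lesssim\eps\left(\delta^{-1}\|DW\|_{H^1}+\delta^{-1}\Lambda\|W\|_{H^1}+\gamma\delta^{-1/2}\|r\|_{L^\infty}+\gamma\|W\|_{H^2}\right)\le\gamma E .
\]

For $f_0$, we have $\|w\cdot\nabla\theta^a\|_{H^1}\lesssim\|w\|_{H^1}$ and $\|w\cdot\nabla\theta^a\|_{H^2}\lesssim\|w\|_{H^2}+\delta^{-1/2}\|w\|_{L^\infty}\lesssim E/\delta$. Likewise, $\|D(w\cdot\nabla\theta^a)\|_{H^1}\lesssim\|Dw\|_{H^1}+\gamma E/\delta$.

Next, $h+h^a=\Psi W$, where $\Psi$ is a smooth function of $(x,U,U^a)$. It satisfies $\|\nabla\Psi\|_{L^\infty}\lesssim\Lambda$, $\|D\Psi\|_{H^1}\lesssim1$ and $\|D^2\Psi\|\lesssim\gamma+\|D^2W\|$. Since $\|U^a\|_{H^2}\lesssim\delta^{-1/2}$, we get
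\begin{gather*}
\|\Psi W\|_{H^1}+\delta\|\Psi W\|_{H^2}+\|D(\Psi W)\|+\delta\|D(\Psi W)\|_{H^1}\lesssim\Lambda E,\\
\|D^2(\Psi W)\|\lesssim\|D^2W\|+\gamma E/\delta .
\end{gather*}
It remains to bound $D^2W$. By \eqref{rem}, $D^2r=Df_0-Dd$ and
\[
D^2w=Df-D(c\nabla r)+\eps D(\nu\nabla d-m\xi-m\curl h).
\]
By Assumption \ref{boot}, $\eps\|(D\nabla d,D\xi)\|\le\gamma\delta$. With the bounds already proved, this gives $\|D^2W\|\le\gamma E/\delta$.
\end{proof}

As a consequence,
\begin{equation}\label{eta}
\|\eta\|+\delta\|\eta\|_{H^1}+\delta\|D\eta\|\lesssim E,\qquad\|\eta\|_{L^\infty}\lesssim\Lambda .
\end{equation}
The $L^2$ and $H^1$ bounds on $f$ and $f_0$ use only the norms $\|W\|_{H^k}$ at the given time. At $t=0$ they follow from \eqref{W0}, and \eqref{rem} then gives $E(0)\lesssim\delta^2$ without Assumption \ref{boot}.

Our goal is to prove $E(t)\lesssim\cI(t)$, where
\[
\cI(t)=\delta^2+\|\gamma E\|_{L^2(0,t)} .
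\]
Below, time norms are taken on $(0,t)$. Since $u$ is tangent, $\frac d{dt}\int_\Omega p=\int_\Omega(Dp+p\dv u)$ for any function $p$; we use this without mention.

\section{Proof of Theorem \ref{key}, part III\\ \textit{A priori} estimates on the curl and the divergence}

\subsection{The curl}

\begin{propo}\label{vort}
$\|\eta\|+\delta\|\xi\|+\delta\|D\eta\|+\eps\|(\curl\xi,D\xi)\|_{L^2L^2}\lesssim\cI$.
\end{propo}
\begin{proof}
We use the Lie derivatives $\cD y=Dy+\nabla u^Ty$ and $\cD'y=Dy+y\dv u-y\cdot\nabla u$, which satisfy $\curl\cD=\cD'\curl$. Since $\cD N=\nabla(u\cdot N)$ is normal on $\dO$, the condition $N\times\eta=0$ implies $N\times\cD\eta=0$. So the field $\dot\eta=\cD\eta\in CL^2\cap L^2H^1$ produces no boundary term when we integrate a curl by parts against it.

The curl of the second equation of \eqref{rem} is
\begin{gather}
\dot\eta+\curl(\eps m\xi+\eps m\curl h-f)=S,\label{veq}\\
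S=\eps\nabla\nu\times\nabla d-\nabla c\times\nabla r-\nabla u_j\times\partial_jw+\nabla u^T\eta-Dh .\nonumber
\end{gather}
We claim that $\|S\|+\delta\|\cD'S\|\le\gamma E$. The bound on $S$ is immediate. The material derivative of its first term has norm $\lesssim\eps\Lambda(\|w\|_{H^3}+\|D\nabla d\|)$, which is at most $C_M\delta^{9/8}\le\delta$ in $L^2(0,T')$. For the next three terms, \eqref{basic}, \eqref{Ua} and \eqref{eta} give the bound
\[
\gamma\left(\|\nabla W\|_{L^6}+\|\eta\|_{L^6}\right)+C\Lambda\left(\|D\nabla W\|+\|D\eta\|\right)\le\gamma E/\delta .
\]
The last term is covered by Lemma \ref{sources}.

We multiply \eqref{veq} by $\dot\eta$. We have $\curl\dot\eta=D\xi+O(\Lambda|\xi|)$ and $\|\curl(\eps m\curl h-f)\|\le\gamma E$, so
\[
\|\dot\eta\|^2+\eps\frac d{dt}\langle m\xi,\xi\rangle\le\gamma^2E^2 .
\]
Thus $\|\dot\eta\|_{L^2L^2}+\delta\|\xi\|\lesssim\cI$. Integrating in time gives the bound on $\eta$, and \eqref{veq} gives the bound on $\curl\xi$.

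Now we apply $\cD'$ to \eqref{veq}. As $\cD(m\xi)=m\curl\dot\eta+O(\Lambda|\xi|)$, we obtain
\[
\cD'\dot\eta+\curl(\eps m\curl\dot\eta+S_1)=\cD'S,\qquad S_1=\cD(\eps m\curl h-f)+O(\eps\Lambda|\xi|),
\]
and $\|S_1\|\le\gamma E$ by Lemma \ref{sources}. Testing against $\dot\eta$ yields
\[
\frac d{dt}\|\dot\eta\|^2+\eps\langle m\curl\dot\eta,\curl\dot\eta\rangle\lesssim\Lambda\|\dot\eta\|^2+\|\cD'S\|^2+\eps^{-1}\|S_1\|^2\le\gamma^2E^2/\delta^2 .
\]
This gives the bounds on $D\eta$ and $D\xi$.
\end{proof}

\subsection{The divergence}

Let $\mathbf k=(w\cdot(u\cdot\nabla N))N$. On $\dO$ we have $(Dw+\mathbf k)\cdot N=D(w\cdot N)=0$. Also, $\langle\curl(m\eta),\nabla\phi\rangle=0$ for all $\phi\in H^1$, because $N\times\eta=0$. Testing the second equation of \eqref{rem} against $\nabla\phi$ therefore gives
\begin{gather}
\langle Dd,\phi\rangle+\langle\eps\nu\nabla d-c\nabla r+K,\nabla\phi\rangle=\langle H,\phi\rangle\qquad(\phi\in H^1),\label{weak}\\
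K=f+\mathbf k-\eps(m\curl h-\nabla m\times\eta),\qquad H=-\partial_iu_j\partial_jw_i-\dv\mathbf k .\nonumber
\end{gather}
Lemma \ref{sources} and the products already used for $S$ show that
\begin{equation}\label{KH}
\|K\|\lesssim E,\qquad\|H\|\lesssim\Lambda E,\qquad\|DK\|+\delta\|DH\|\le\gamma E .
\end{equation}
Absorbing $K$ in the dissipation would cost a factor $\delta^{-1}$, so we put it into the energy instead.

\begin{lemma}\label{acou}
Suppose that $Dp+q=G_0$ and that, for all $\phi\in H^1$,
\[
\langle Dq,\phi\rangle+\langle\eps\nu\nabla q-c\nabla p+K_1+K_2,\nabla\phi\rangle=\langle G,\phi\rangle,
\]
with $q\in CL^2\cap L^2H^1$ and $\nabla p,K_1\in CL^2$. Then
\[
\|(q,\nabla p)(t)\|+\delta\|\nabla q\|_{L^2L^2}\lesssim\|(q,\nabla p,K_1)(0)\|+\|(\nabla G_0,G,DK_1,K_2/\delta)\|_{L^2L^2}.
\]
\end{lemma}
\begin{proof}
Let $y=\nabla p-K_1/c$. The gradient of the first equation gives
\[
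\nabla q=-Dy+O\left(|\nabla G_0|+|DK_1|+\Lambda|y|+\Lambda|K_1|\right).
\]
Take $\phi=q$ and insert this in $-\langle cy,\nabla q\rangle$. Then $\mathcal E=\|q\|^2+\langle cy,y\rangle+\|K_1\|^2$ satisfies
\[
\mathcal E'+\eps\langle\nu\nabla q,\nabla q\rangle\lesssim\Lambda\mathcal E+\|(\nabla G_0,G,DK_1,K_2/\delta)\|^2 ,
\]
and we conclude by Gronwall's lemma.
\end{proof}

\begin{propo}\label{divp}
$\|(d,\nabla r)\|+\delta\|(Dd,\nabla Dr)\|+\eps\|\nabla Dd\|_{L^2L^2}\lesssim\cI$.
\end{propo}
\begin{proof}
We first apply Lemma \ref{acou} with
\[
(p,q)=(r,d+R_0),\quad G_0=f_0+R_0,\quad G=H+DR_0,\quad K_1=K,\quad K_2=-\eps\nu\nabla R_0 .
\]
All four sources are bounded by $\gamma E$, so $\|(d,\nabla r)\|\lesssim\cI$.

Next we differentiate \eqref{weak}. If $\langle p,\phi\rangle+\langle y,\nabla\phi\rangle=0$ for all $\phi$ and all times, then $\langle Dp+p\dv u,\phi\rangle+\langle\cD'y,\nabla\phi\rangle=0$; this is seen by transporting $\phi$ along $u$. Hence $(p,q)=(Dr,Dd)$ satisfies the hypotheses of the lemma with $G_0=Df_0$, $K_1=0$ and
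\[
G=DH-(Dd-H)\dv u,\qquad K_2=DK+O\left(\Lambda(\eps|\nabla d|+|\nabla r|+|K|)\right).
\]
By Lemma \ref{sources} and \eqref{KH}, $\|(\nabla G_0,G,K_2/\delta)\|\le\gamma E/\delta$. This gives the other bounds.
\end{proof}

\begin{coro}\label{velo}
We have
\[
\|W\|_{H^1}+\|DW\|+\delta\|w\|_{H^2}+\delta\|DW\|_{H^1}+\delta^3\|\zeta\|_{H^2}+\eps\|\zeta\|_{L^2H^2}\lesssim\cI .
\]
\end{coro}
\begin{proof}
Integrating $\|DW\|\le E$ in time gives $\|W\|\lesssim\cI$, hence $\|\zeta\|\le\|\eta\|+\|h\|\lesssim\cI$. By \eqref{hodge}, $\|W\|_{H^1}\lesssim\cI$. Applying \eqref{hodge} to the tangent field $Dw+\mathbf k$, we get
\[
\|Dw\|_{H^1}\lesssim\|Dd\|+\|D\eta\|+\|Dh\|+\Lambda E\lesssim\cI/\delta .
\]
We have $\dv\eta=-\dv h$ and $\dv\xi=0$ in $\Omega$, and $N\times\eta=0$ and $\xi\cdot N=0$ on $\dO$. So \eqref{hodge} also gives
\[
\|\zeta\|_{H^1}\lesssim\|\xi\|+\delta,\qquad\|\zeta\|_{H^2}\lesssim\|\curl\xi\|+1 .
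\]
Since $\nabla d=\nabla f_0-\nabla Dr$, it follows that $\delta\|w\|_{H^2}\lesssim\cI$. The bound on $\|DW\|$ is then read from \eqref{rem}. Finally, the curl of \eqref{rem} shows that $\eps\|\curl\xi\|\lesssim\|f\|_{H^1}+\|Dw\|_{H^1}+\delta\lesssim\cI/\delta$ at each time.
\end{proof}

\section{Proof of Theorem \ref{key}, part IV\\ \textit{A priori} estimates on the density}

Let $\kappa=c/\nu$, and let $2\kappa_0>0$ be a lower bound for it. Since $\eps\Lambda$ is small, a solution of $\eps Dy+\kappa y=q$ satisfies
\begin{equation}\label{damp}
\Big(\eps\frac d{dt}+\kappa_0\Big)\|\nabla^ky\|\le\|\nabla^kq\|+\|[\nabla^k,\kappa]y\|+\eps\|[\nabla^k,u\cdot\nabla]y\| .
\end{equation}

\subsection{Second derivatives}

\begin{propo}\label{dens2}
$E+\cI+\delta^3\|w\|_{H^3}\lesssim\delta^2$.
\end{propo}
\begin{proof}
Let $Y=c\nabla r-\eps\nu\nabla d=f-Dw-\eps m\curl\zeta$. By Corollary \ref{velo}, $\|Y\|_{H^1}\lesssim\cI/\delta$. The gradient of the first equation of \eqref{rem} shows that $y=\nabla r$ solves
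\[
\eps Dy+\kappa y=Y/\nu+\eps(\nabla f_0-\nabla u^Ty).
\]
We use \eqref{damp} with $k=1$. As $\theta$ is bounded in $H^2$, we have $\|Y/\nu\|_{H^1}\lesssim\cI/\delta$. The other terms on the right-hand side are
\[
\lesssim\eps\|f_0\|_{H^2}+\Lambda\|\nabla r\|+\eps\Lambda(\|r\|_{H^2}+\|u\|_{H^2})\le C_M\delta^{3/2}\le\delta .
\]
Since $\cI$ is non-decreasing and $\|r(0)\|_{H^2}\lesssim\delta$, we obtain $\|r\|_{H^2}\lesssim\cI/\delta$.

With Corollary \ref{velo}, this proves $E(t)^2\lesssim\delta^4+\int_0^t\gamma^2E^2$. Gronwall's lemma gives $E+\cI\lesssim\delta^2$. Finally, $\eps\nabla d=\kappa\nabla r-Y/\nu$ gives $\|d\|_{H^2}\lesssim\delta^{-1}$. The same bound holds for $\|\zeta\|_{H^2}$, and therefore for $\|w\|_{H^3}$ by \eqref{hodge}.
\end{proof}

\subsection{Third derivatives}

The source $f_0$ is not in $H^3$, so here we estimate $\theta$ itself rather than $r$.

\begin{propo}\label{dens3}
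$\|r\|_{H^3}\lesssim\delta^{-1}$ and $\|W\|_{L^2H^3}\le C_M\delta^{-3/4}$.
\end{propo}
\begin{proof}
Let $\mathcal Y=c\nabla\theta-\eps\nu\nabla\dv u$, and write $\sigma$ for $\sigma(\theta)(\nabla\theta,\nabla u)$. By \eqref{NS2} and \eqref{BC2},
\begin{align*}
\curl\mathcal Y&=-\eps\nabla\nu\times\nabla\dv u,\\
\dv\mathcal Y&=\dv(F+\eps\sigma)-D\dv u-\partial_iu_j\partial_ju_i-\eps\nabla m\cdot\curl\curl u,\\
\mathcal Y\cdot N&=\nabla^2\varphi(u,u)+N\cdot\left(F+\eps\sigma-\eps m\curl(B(\theta)u)\right)\qquad\text{on }\dO .
\end{align*}
We insert this in \eqref{hodge} with $k=2$. By the tame product estimates, the terms with a factor $\eps$ contribute at most $C_M\eps\|U\|_{H^3}\le C_M\delta^{1/2}$. The quadratic terms contribute $C\Lambda\|u\|_{H^2}\le C_M\delta^{-1/2}$. By Propositions \ref{approx}(b), \ref{divp} and \ref{dens2},
\[
\|D\dv u\|_{H^1}\le\|Dd\|_{H^1}+\|\bar D\dv u^a\|_{H^1}+\|v\cdot\nabla\dv u^a\|_{H^1}\le\gamma .
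\]
Hence $\|\mathcal Y\|_{H^2}\le C_M\delta^{-1/2}+\gamma$.

The field $y=\nabla\theta$ solves $\eps Dy+\kappa y=\mathcal Y/\nu-\eps\nabla u^Ty$. We use \eqref{damp} with $k=2$. The commutator with $\kappa$ is bounded by $C_M$, and the terms with a factor $\eps$ are bounded as above. So
\[
\Big(\eps\frac d{dt}+\kappa_0\Big)\|\nabla^3\theta\|\le C_M\delta^{-1/2}+\gamma,\qquad\|\nabla^3\theta(0)\|\lesssim\delta^{-1}.
\]
The kernel $\eps^{-1}\exp(-\kappa_0t/\eps)$ has norm $\lesssim1$ in $L^1(\R_+)$ and $\lesssim\delta^{-1}$ in $L^2(\R_+)$. Duhamel's formula gives
\[
\|\theta\|_{H^3}\lesssim\delta^{-1},\qquad\|\theta\|_{L^2H^3}\le C_M\delta^{-1/2}.
\]
The same bounds hold for $r$, because $\|\theta^a\|_{H^3}\lesssim\delta^{-1/2}$.

From $\eps\nabla\dv u=\kappa\nabla\theta-\mathcal Y/\nu$ we also get $\|\dv u\|_{L^2H^3}\le C_M\delta^{-5/2}$. Let $J$ be the regularisation of section 3 at the scale $l=\delta^{7/4}$, and write $d=Jd+(1-J)\dv u-(1-J)\dv u^a$. Then
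\[
\|d\|_{L^2H^2}\lesssim l^{-1}\|d\|_{L^2H^1}+l\|\dv u\|_{L^2H^3}+\|\dv u^a\|_{L^2H^2}\le C_M\delta^{-3/4}.
\]
Since $\|\zeta\|_{L^2H^2}\lesssim1$ by Corollary \ref{velo}, \eqref{hodge} gives the bound on $w$.
\end{proof}

\section{Proof of Theorem \ref{key}, part V\\ Conclusion}

The bounds \eqref{b} are part of Proposition \ref{approx}. Propositions \ref{vort}, \ref{divp}, \ref{dens2} and \ref{dens3} provide a constant $C_*$, independent of $M$, $T'$ and $\eps$, with the following property. If Assumption \ref{boot} holds on $[0,T']$ and $\delta\le\delta_0(M)$, then on this interval
\[
E+\delta^3\|W\|_{H^3}\le C_*\delta^2,\qquad\|(D\nabla d,D\xi)\|_{L^2L^2}\le C_*,\qquad\|W\|_{L^2H^3}\le C_M\delta^{-3/4}.
\]
After increasing $C_*$, the first inequality holds at $t=0$ by \eqref{W0}. We fix $M=2C_*$, and then take $\eps_0\le\delta_0(M)^2$ so small that $C_M\delta^{1/8}\le\frac12$ for $\eps\le\eps_0$. Each inequality of Assumption \ref{boot} is then improved by a factor of $2$.

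For a strong solution, all three quantities depend continuously on the endpoint of the time interval. Assumption \ref{boot} therefore holds on every interval $[0,T']\subset[0,T]$ on which the solution exists, and \eqref{W} follows. \qed

\end{document}
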